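\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\Perm}{\mathcal{P}erm}
\newcommand{\Prelie}{\mathcal{P}re\mathcal{L}ie}
\newcommand{\Dias}{\mathcal{D}ias}
\newcommand{\Dend}{\mathcal{D}end}
\newcommand{\Tridend}{\mathcal{T}ri\mathcal{D}end}
\newcommand{\Trias}{\mathcal{T}rias}
\newcommand{\Comtrias}{\mathcal{C}om\mathcal{T}rias}
\newcommand{\Postlie}{\mathcal{P}ost\mathcal{L}ie}
\newcommand{\lc}[1]{{#1}^{2}}
\newcommand{\tc}[1]{{}^{2}{#1}}
\newcommand{\lin}[1]{\widetilde{#1}}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
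\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Koszulness of compatible structures and divisor posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Strohmayer's theorem on the Koszulness of operads of totally and linearly compatible structures. A filtration of the bar construction reduces the question to compositions in one distinguished input. The posets describing these compositions stay totally semimodular when a second structure is added, so no shelling has to be constructed.
\end{abstract}

\maketitle

\section*{Introduction}

The sum of two Lie brackets on a vector space need not satisfy the Jacobi identity. Pairs for which it does arise in the theory of integrable systems \cite{Mag}, and their operad $\lc{\Lie}$ was studied by V.~Dotsenko and A.~Khoroshkin in \cite{DK07}. Its Koszul dual $\tc{\Com}$ describes two commutative products for which the value of a monomial depends only on its arguments and on how often each product is used. In \cite{Str}, H.~Strohmayer extended both notions to any binary quadratic operad $\Ocal$, obtaining the operads $\lc{\Ocal}$ and $\tc{\Ocal}$ of \emph{linearly} and \emph{totally compatible} pairs of $\Ocal$-algebra structures.

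His main theorem says that $\tc{\Ocal}$ and $\lc{(\Ocal^!)}$ are Koszul when $\Ocal$ is the linearization of a weakly associative binary quadratic basic-set operad whose partition posets have totally semimodular maximal intervals. Our purpose is to give a simpler proof of this statement, over any field.

The difficulty is that total semimodularity is lost when the second structure is added. If a product may be used only once, then it can be spent on the inputs $1,2$ or on the inputs $3,4$, but not on both pairs. For this reason \cite{Str} combines the poset method of B.~Vallette \cite{Val} with a recursive atom ordering, checked case by case. For $\Ocal=\Com$ there are later proofs, by Gr\"obner bases \cite{DK10} and by EL-labelings \cite{GW,Gon}. We know of no other proof of the general theorem.

Our observation is that disjoint pairs of inputs never have to be considered. Composition in one distinguished input makes the operations into an associative algebra, the derivative of the operad. We show that the bar construction of the operad is filtered by tensor products of bar constructions of this algebra. The latter compute the homology of posets of divisors, in which only one block grows. Adding a second structure replaces these posets by their Segre products with posets of monomials, and this preserves total semimodularity. The argument needs neither atom orderings, monomial orders and Manin products, nor the comparison of partition posets with the operadic bar construction.

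Several ingredients have earlier sources. Organizing trees by their smallest leaves comes from E.~Hoffbeck \cite{Hof} and from \cite{DK10}. A.~Khoroshkin \cite{Kho} used Koszulness of the derivative to characterize the PBW property for enveloping algebras over an operad already known to be Koszul, whereas we use it to prove Koszulness of the operad. M.~M\'endez \cite{Men} related Koszulness of monoids in species to that of operads of enriched rooted trees. Proposition~\ref{segre} is a poset analogue of the stability of strongly Koszul algebras under Segre products \cite{HHR}; for Segre products of posets see \cite{BWe}.

Section~\ref{section1} recalls the operads and the hypotheses involved. Section~\ref{section2} contains the filtration and the resulting criterion for Koszulness. In Section~\ref{section3} we apply the criterion to compatible structures.

We work over an arbitrary field $\K$ and write $[n]=\{1,\dotsc,n\}$. The inputs of an operation are indexed by a finite set. Our operads have no operations of arity $0$, have only (multiples of) the identity in arity $1$, and are finite or finite dimensional in each arity. Trees are drawn with the root at the bottom.

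\section{Compatible structures and set operads}
\label{section1}

\subsection{The bar construction}

Let $\Ocal$ be an algebraic operad. Its bar construction $\Bcal(n)$ in arity $n$ is spanned by rooted trees with leaves labeled by $[n]$, in which each vertex has at least two inputs and is decorated by an operation on these inputs. Each vertex has degree one. The differential is the sum of the contractions of internal edges, with the Koszul sign rule. We use the following standard theorem of \cite{GK}; see \cite[Section 5]{Fre} for arbitrary characteristic.

\begin{thm}
\label{standard}
A binary quadratic operad $\Ocal$ is Koszul if and only if $H_d(\Bcal(n))=0$ for all $n$ and all $d\neq n-1$. In that case $\Ocal^!$ is Koszul as well.
\end{thm}

\subsection{Linear and total compatibility}

Let $\Ocal=\Free(V)/(R)$ be binary quadratic, and let $W$ be the vector space with basis two colors $\xi,\eta$. The free operad $\Free(V\otimes W)$ is spanned by $V$-decorated trees with colored vertices. In particular $\Free(V\otimes W)(3)=\Free(V)(3)\otimes W^{\otimes 2}$. The definitions of \cite{Str} then read as follows.

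\begin{defn}
The operads $\lc{\Ocal}$ and $\tc{\Ocal}$ are generated by $V\otimes W$, with respective spaces of relations
\begin{gather*}
R\otimes\langle \xi\otimes\xi,\ \eta\otimes\eta,\ \xi\otimes\eta+\eta\otimes\xi\rangle,\\
R\otimes W^{\otimes2}+\Free(V)(3)\otimes\langle\xi\otimes\eta-\eta\otimes\xi\rangle .
\end{gather*}
\end{defn}

Let $M_r$ be the set of monomials of degree $r$ in the commuting variables $\xi,\eta$. The next two facts appear in \cite{Str}, and we prove them directly.

\begin{prop}
\label{model}
We have $(\tc{\Ocal})^!=\lc{(\Ocal^!)}$ and $\tc{\Ocal}(n)=\Ocal(n)\otimes\K[M_{n-1}]$, where composition multiplies the monomials.
\end{prop}

\begin{proof}
The annihilator of the relations of $\tc{\Ocal}$ is $R^\perp\otimes\langle\xi\otimes\eta-\eta\otimes\xi\rangle^\perp$, which is the space of relations of $\lc{(\Ocal^!)}$.

The second summand of the relations of $\tc{\Ocal}$ exchanges the colors at the two ends of an internal edge. Since a tree is connected, such exchanges generate all permutations of the colors of its vertices. The quotient by this summand is therefore $\Free(V)(n)\otimes\K[M_{n-1}]$. In it, the first summand generates $(R)(n)\otimes\K[M_{n-1}]$.
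\end{proof}

\subsection{Set operads and partition posets}

A set operad $\Pcal$ is called binary quadratic if its linearization $\lin{\Pcal}=\K[\Pcal]$ is. Every element of $\Pcal$ is then a composite of binary ones. It is \emph{basic-set} if all the maps $p\mapsto p(p_1,\dotsc,p_k)$ are injective. We define a set operad $\tc{\Pcal}$ by
\[
\tc{\Pcal}(n)=\Pcal(n)\times M_{n-1},
\]
with composition multiplying the monomials. Its linearization is $\tc{\lin{\Pcal}}$ by Proposition~\ref{model}. It is basic-set if $\Pcal$ is, because monomials can be cancelled.

Following \cite{Str}, we call $\Pcal$ \emph{weakly associative} if every composite $q(p(a,b),c)$ with $p,q\in\Pcal(2)$ equals $q'(a,p'(b,c))$ for some $p',q'\in\Pcal(2)$. Passing to opposite operations, we see that this implies the following condition, which is all we shall use.
\begin{enumerate}
\item[(A)] For all $p,q\in\Pcal(2)$ there are $p',q'\in\Pcal(2)$ such that $q(a,p(b,c))$ equals $q'(p'(a,b),c)$ or $q'(p'(a,c),b)$.
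\end{enumerate}

The \emph{partition poset} $\Pi_\Pcal(S)$ consists of the partitions of $S$ in which every block $B$ is decorated by an element of $\Pcal(B)$. One has $\alpha\leq\beta$ if each decorated block of $\beta$ is obtained by substituting decorated blocks of $\alpha$ into an operation of $\Pcal$. For binary quadratic $\Pcal$, a covering relation merges exactly two blocks. The maximal intervals are the intervals $[\hat0,z]$, where $z\in\Pcal(S)$ is viewed as a partition with one block.

\begin{defn}
A finite bounded poset is \emph{totally semimodular} if, whenever two distinct elements $a,b\leq z$ cover the same element, there is a $c\leq z$ covering both $a$ and $b$.
\end{defn}

The following is a consequence of \cite[Corollary 5.2]{BWa}. We include the usual Mayer--Vietoris argument for completeness.

\begin{prop}
\label{folkman}
If $L$ is graded of length $r\geq1$ and totally semimodular, then the reduced homology of $L\setminus\{\hat0,\hat1\}$ is concentrated in dimension $r-2$.
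\end{prop}

\begin{proof}
The case $r=1$ is trivial. For $r\geq2$ we prove the same for $U_A=\bigcup_{a\in A}[a,\hat1)$, where $A$ is any nonempty set of atoms, by induction on $r$ and then on $|A|$. If $r=2$ then $U_A$ is discrete and nonempty, and if $|A|=1$ it is a cone. Otherwise write $A=A'\sqcup\{a\}$. The order complex of $U_A$ is the union of those of $U_{A'}$ and of the cone $[a,\hat1)$. By total semimodularity, $U_{A'}\cap[a,\hat1)$ is the union of the sets $[c,\hat1)$, where $c$ covers both $a$ and an element of $A'$. These $c$ form a nonempty set of atoms of $[a,\hat1]$, so the intersection has reduced homology only in dimension $r-3$. The Mayer--Vietoris sequence completes the induction.
\end{proof}

\section{Derivatives and divisor posets}
\label{section2}

\subsection{The derivative of an operad}

The \emph{derivative} of an algebraic or set operad $\Ocal$ is given by $\partial\Ocal(S)=\Ocal(S\sqcup\{*\})$. An element $x\in\partial\Ocal(S)$ has \emph{degree} $|x|=|S|$. If $y\in\partial\Ocal(T)$ with $T$ disjoint from $S$, we put
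\[
xy=y\circ_* x\in\partial\Ocal(S\sqcup T).
\]
This product is associative, and its unit $1$ is the identity operation.

For an algebraic operad, the bar construction of the derivative is the complex
\[
C_d(S)=\bigoplus_{(S_1,\dotsc,S_d)}\partial\Ocal(S_1)\otimes\dotsb\otimes\partial\Ocal(S_d),
\]
the sum being over ordered partitions of $S$ into $d$ nonempty blocks. Its differential is the alternating sum of the products of adjacent factors. In particular $C(\emptyset)=\K$, in degree $0$.

\begin{prop}
\label{filtration}
The complex $\Bcal(n)$ has a finite filtration with associated graded complex
\begin{equation}
\label{graded}
\bigoplus_f C(f^{-1}(1))\otimes\dotsb\otimes C(f^{-1}(n)),
\end{equation}
where $f$ runs through the maps $\{2,\dotsc,n\}\to[n]$ with $f(j)<j$ for all $j$. Hence, if every $C(S)$ has homology only in degree $|S|$, then $\Bcal(n)$ has homology only in degree $n-1$.
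\end{prop}

\begin{proof}
Define the \emph{index} of a vertex or an edge of a tree to be the smallest leaf above it. The vertices of index $i$ form a path, possibly empty, descending from the leaf $i$. We call it the $i$th \emph{branch}. A vertex on this branch has one input of index $i$, which we name $*$. We name its other inputs by their indices, and call the nonempty set of these indices the \emph{block} of the vertex. A decoration of a vertex with block $S$ is thus an element of $\partial\Ocal(S)$.

Each $j\geq2$ belongs to exactly one block, namely that of the first vertex of index less than $j$ on the way from the leaf $j$ to the root. Let $f(j)$ be the index of this vertex. The blocks along the $i$th branch, read downwards, form an ordered partition of $f^{-1}(i)$. Conversely, any $f$ together with such ordered partitions comes from a unique tree: graft the $j$th branch onto the vertex whose block contains $j$, for $j=n,n-1,\dotsc,2$. Ordering the vertices by index, and downwards along each branch, we identify $\Bcal(n)$ with \eqref{graded} as a graded vector space.

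Contracting an edge inside a branch preserves $f$ and multiplies two adjacent factors. With our order of the vertices, these contractions add up to the differential of \eqref{graded}, signs included. Any other internal edge leads from a vertex $v$ of some index $j$ down to a vertex of index $f(j)<j$. Contracting it lowers the value of $f$ from $j$ to $f(j)$ on the block of $v$, and does not change $f$ elsewhere. So $\sum_k f(k)$ strictly decreases, and filtering by this sum proves the first claim. The second follows from the K\"unneth formula, since $\sum_i|f^{-1}(i)|=n-1$.
\end{proof}

\begin{ex}
In the tree $((1\,4)(2\,3\,5))$ the first branch has blocks $\{4\},\{2\}$ and the second has the single block $\{3,5\}$. Thus $f(2)=f(4)=1$ and $f(3)=f(5)=2$. Contracting the edge below $(1\,4)$ preserves $f$, while contracting the edge below $(2\,3\,5)$ makes $f$ constantly $1$.
\end{ex}

\subsection{Divisor posets}

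Let $\Qcal$ be a basic-set operad. For $x,z$ in $\partial\Qcal$ we write $x\leq z$, and call $x$ a \emph{divisor} of $z$, if $z=xy$ for some $y$. This is a partial order. The basic-set property shows that $y$ is unique.

\begin{defn}
We say that $\partial\Qcal$ is \emph{semimodular} if
\begin{enumerate}
\item[(D1)] every covering relation raises the degree by one, and
\item[(D2)] every divisor poset $[1,z]$ is totally semimodular.
\end{enumerate}
\end{defn}

Condition (D1) says that every element of positive degree has a divisor of degree one.

\begin{prop}
\label{criterion}
Let $\Qcal$ be a binary quadratic basic-set operad. If $\partial\Qcal$ is semimodular, then $\lin{\Qcal}$ is Koszul.
\end{prop}

\begin{proof}
For $S\neq\emptyset$, the complex $C(S)$ of $\lin{\Qcal}$ has a basis of sequences $(y_1,\dotsc,y_d)$ of elements of positive degree, and it splits according to their product $z\in\partial\Qcal(S)$. By uniqueness of quotients, the sequences with product $z$ correspond bijectively to the chains
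\[
1<y_1<y_1y_2<\dotsb<y_1\dotsm y_d=z .
\]
Multiplying two adjacent factors deletes an interior element of the chain. The summand of $z$ is therefore the augmented chain complex of the open interval $(1,z)$, shifted up by two. As $[1,z]$ is graded of length $|S|$ and totally semimodular, Proposition~\ref{folkman} shows that its homology lies in degree $|S|$. Now apply Proposition~\ref{filtration} and Theorem~\ref{standard}.
\end{proof}

\section{Koszulness of compatible structures}
\label{section3}

\subsection{Semimodular derivatives}

In this subsection $\Pcal$ is a binary quadratic basic-set operad.

\begin{prop}
\label{oneblock}
If $\Pcal$ satisfies \textup{(A)} and the maximal intervals of $\Pi_\Pcal$ are totally semimodular, then $\partial\Pcal$ is semimodular.
\end{prop}

\begin{proof}
Write an element of positive degree as a composite of binary operations, in such a way that the subexpression directly multiplied with $*$ has as few inputs as possible. If this subexpression were a product $p(t,t')$, then (A) would replace $q(*,p(t,t'))$ by $q'(p'(*,t),t')$ or $q'(p'(*,t'),t)$, against minimality. So it is a single input, which gives a divisor of degree one. This proves (D1).

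Let $z\in\partial\Pcal(S)$. View a divisor of $z$ as a decorated partition of $S\sqcup\{*\}$ in which all blocks not containing $*$ are singletons. This embeds $[1,z]$ in a maximal interval of $\Pi_\Pcal(S\sqcup\{*\})$, and by (D1) covers are preserved. Suppose that distinct $a,b\leq z$ cover the same divisor. By hypothesis, some decorated partition $c\leq z$ covers both, and it arises from $a$ by merging two blocks. If neither of these contained $*$, then the decorated block of $c$ containing $*$ would be $a$. Then $b\leq c$ would give $b\leq a$, which is impossible as $|a|=|b|$. Hence the merger involves the block of $*$, and $c$ is itself a divisor of $z$. Since $z$ was arbitrary, (D2) follows.
\end{proof}

\begin{prop}
\label{segre}
If $\partial\Pcal$ is semimodular, then so is $\partial(\tc{\Pcal})$.
\end{prop}

\begin{proof}
The elements of $\partial(\tc{\Pcal})$ are the pairs $(x,u)$ with $x$ in $\partial\Pcal$ and $u\in M_{|x|}$. We have $(x,u)\leq(z,m)$ exactly when $x\leq z$ and $u$ divides $m$. Thus (D1) is inherited from $\partial\Pcal$.

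Let $(a,u),(b,v)\leq(z,m)$ be distinct covers of the same element, and let $r$ be their degree. Since they are distinct, $|z|>r$. Choose $c\leq z$ covering both $a$ and $b$, using (D2) if $a\neq b$ and (D1) if $a=b$. Choose a divisor $w$ of $m$ of degree $r+1$ that is divisible by $u$ and $v$. If $u\neq v$ their least common multiple will do, and if $u=v$ we multiply $u$ by any variable dividing $m/u$. Then $(c,w)\leq(z,m)$ covers both pairs.
\end{proof}

\subsection{The theorem of Strohmayer}

\begin{thm}
\label{main}
Let $\Pcal$ be a binary quadratic basic-set operad whose partition posets have totally semimodular maximal intervals. If $\Pcal$ is weakly associative, or merely satisfies \textup{(A)}, then $\tc{\lin{\Pcal}}$ and $\lc{(\lin{\Pcal}^{\,!})}$ are Koszul. The same conclusion holds for every binary quadratic basic-set operad with semimodular derivative.
\end{thm}

\begin{proof}
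By Proposition~\ref{oneblock} it suffices to prove the last statement. The operad $\tc{\Pcal}$ is binary quadratic and basic-set, and its derivative is semimodular by Proposition~\ref{segre}. Hence its linearization $\tc{\lin{\Pcal}}$ is Koszul by Proposition~\ref{criterion}. So is the Koszul dual, which is $\lc{(\lin{\Pcal}^{\,!})}$ by Proposition~\ref{model}.
\end{proof}

This also gives all the examples listed in \cite{Str}. Note that $\As$ satisfies (A) but is not weakly associative in the strict sense, since the word $bac$ is not a product of $a$ with a word in $b,c$.

\begin{cor}
For $\Ocal=\Com$, $\Perm$, $\Comtrias$, $\As$, $\Dias$, $\Trias$ the operad $\tc{\Ocal}$ is Koszul. For $\Ocal=\Lie$, $\Prelie$, $\Postlie$, $\As$, $\Dend$, $\Tridend$ the operad $\lc{\Ocal}$ is Koszul.
\end{cor}

\begin{proof}
The second list is Koszul dual to the first. The first consists of binary quadratic basic-set operads with the following description \cite{Val,CV}. An operation marks all of its inputs ($\Com$, $\As$), exactly one ($\Perm$, $\Dias$), or any nonempty subset ($\Comtrias$, $\Trias$). For $\As$, $\Dias$ and $\Trias$ it also orders them linearly. In $y\circ_*x$ the inputs of $x$ take the place of $*$, and they keep their marks if $*$ is marked in $y$ and lose them otherwise.

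We check directly that the derivatives are semimodular. Let $z$ have set of marks $U$. A divisor of $z$ is an operation on a set $B$ of inputs containing $*$, which in the ordered cases is an interval with the induced order. Its set of marks is $U\cap B$ if this is nonempty, and is arbitrary otherwise. This gives (D1). Since $[x,xy]\cong[1,y]$, it is enough to check (D2) for distinct atoms $a,b\leq z$, say on $\{*,j\}$ and $\{*,k\}$.

If $j\neq k$, put $B=\{*,j,k\}$. If $j=k$, then $U$ misses $\{*,j\}$, and we put $B=\{*,j,l\}$ for a third input $l$, adjacent to $\{*,j\}$ in the ordered cases. When $U$ meets $B$, the marking $U\cap B$ gives a common cover below $z$. When it does not, every marking of $B$ divides $z$. In that case mark only $l$ if $j=k$. If $j\neq k$, use the marks of an atom that leaves $*$ unmarked, or the union of the marks of $a$ and $b$ if both mark $*$.
\end{proof}

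\begin{rem}
The number of colors played no role, so Theorem~\ref{main} holds with the same proof for any finite number of compatible structures. We do not prove that the maximal intervals of $\Pi_{\tc{\Pcal}}$ are CL-shellable, which is the intermediate step in \cite{Str}. Their Cohen--Macaulayness follows afterwards from Theorem~\ref{main} and \cite[Theorem 9]{Val}.
\end{rem}

\begin{rem}
Condition (A) cannot simply be dropped. The free set operad $\Pcal$ on one commutative binary operation is basic-set, and the maximal intervals of $\Pi_\Pcal$ are distributive lattices, hence totally semimodular. In the bar construction of $\tc{\lin{\Pcal}}$, the summand with composite $((1\,2)(3\,4))\,5$ in $\Pcal(5)$ has dimensions $16,36,24,5$ in degrees $4,3,2,1$. Its Euler characteristic is $-1$, so $\tc{\lin{\Pcal}}$ is not Koszul.
\end{rem}

\end{document}
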